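\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\usepackage[ruled]{algorithm2e}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\LP}{\mathit{LP}}
\newcommand{\OPT}{\mathit{OPT}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\R}{\mathcal{R}}

\title{A Simpler Approximately Truthful Mechanism\\
for the Generalized Assignment Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fadaei and Bichler showed that the generalized assignment problem (GAP) has a
polynomial-time $(1-1/e-\epsilon)$-approximation that is
$(1-\epsilon)$-maximal-in-distributional-range, and hence a
$(1-\epsilon)$-truthful-in-expectation mechanism with the same ratio.
We give a short proof of both statements.

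The allocation rule raises the prices of overdemanded items, averages the
demanded sets, and settles conflicts by passing each item around a circle of
bins. Its analysis consists of two lemmas, both proved by telescoping sums.
The payment rule is also analyzed directly. The only result used without proof
is the FPTAS for the knapsack problem.
\end{abstract}

\section{Introduction}

An instance of the generalized assignment problem (GAP) has $n$ bins of bounded
capacity and $m$ items. The weight and the value of an item depend on the bin
that receives it, and one seeks a packing of the largest total value, called the
social welfare. We consider the strategic variant in which weights and
capacities are public, while values must be elicited from bidders who may
misreport them.

\citet{FB} gave an approximately truthful mechanism for this variant with a
ratio arbitrarily close to $1-1/e$. The purpose of this paper is to prove their
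result by an elementary and much shorter argument.

\subsection{Challenges in Designing a Mechanism for GAP}

With public values, the ratio $1-1/e-\epsilon$ is due to \citet{FGMS}, and it can
now be reached in nearly linear time for fixed $\epsilon$ \citep{GKSS}.
An approximation guarantee alone, however, does not make Vickrey--Clarke--Groves
(VCG) payments truthful. A sufficient condition is that the algorithm be
\emph{maximal-in-distributional-range} (MIDR), meaning that it picks the best
lottery from a family fixed in advance \citep{DD}.

\citet{FB} obtain such a family by the convex rounding technique of \citet{DRY}.
They express the expected welfare of a greedy rounding as a concave function
built from exponentials, compare that function with the configuration LP, and
maximize it by a local search whose analysis tracks the change of the gradient.
This takes ten lemmas and a proposition. Since their rounding looks at the bids,
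a further argument shows that the range does not. Approximate truthfulness then
follows from a transformation of \citet{DRVY}.

Another route, due to \citet{LS}, is to use a scaled copy of a linear relaxation
as the range. It requires a near-optimal solution of the relaxation, and a
rounding that multiplies all assignment probabilities by \emph{exactly} the same
factor. For GAP, both can be assembled from the literature. The configuration LP
can be approximated by the ellipsoid method with an approximate separation oracle
\citep{FGMS}, or by multiplicative weights \citep{GK,EMR}. The rounding can be
derived from the fair contention resolution rule of \citet{FV}. Quoting these
results would only move the work elsewhere. We follow this route, but replace
each of the two ingredients by a procedure with a proof of a few lines.

\subsection{Results and Techniques}

Let $\OPT$ be the optimal social welfare, and put
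\[
  \alpha=1-(1-1/n)^n>1-1/e .
\]
In both theorems, the running time is polynomial in the input size and
$1/\epsilon$.

\begin{theorem}\label{thm:midr}
For every $\epsilon\in(0,1)$, GAP has a $(1-\epsilon)$-MIDR allocation rule with
expected welfare at least
$(1-\epsilon)\alpha\,\OPT\ge(1-1/e-\epsilon)\OPT$.
\end{theorem}

\begin{theorem}\label{thm:tie}
For every $\epsilon\in(0,1)$, GAP has a $(1-\epsilon)$-truthful-in-expectation
mechanism with expected welfare at least
$(1-\epsilon)\alpha\,\OPT\ge(1-1/e-\epsilon)\OPT$.
Its payments are non-negative and individually rational ex post.
The bidders may hold either the bins or the items.
\end{theorem}

These contain the two theorems of \citet{FB}. Our rounding ignores the bids, and
its expected welfare is $\alpha$ times the LP objective. The approximation ratio
and the independence of the range are therefore immediate, and there is no
nonlinear function to optimize. The construction has three parts, each with
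antecedents.

\emph{Rounding.} We place the bins on a circle, choose a random start, and give
the item to the next bin that requests it. The resulting guarantee, including the
constant $\alpha$, is that of \citet{FV}. The closest rule we know is that of
\citet{DLN}, who accept the first active element after a random threshold on a
line and obtain the factor $1/2$ online. Their analysis uses the same identity as
ours. On a circle it yields the factor $\alpha$.

\emph{Optimization.} The price adjustment is the dual subgradient method with
averaging, analyzed by the drift-plus-penalty argument \citep[see][]{Neely}.
For GAP the argument is particularly short, because an item priced above every
value is not demanded, so that the prices are bounded automatically. It takes
$O(mn^2/\epsilon^2)$ rounds of $n$ knapsack calls. The corresponding bound of
\citet{FB} is $O(m^2n^2/\epsilon^2)$.

\emph{Payments.} We borrow three devices from \citet{DRVY}: a small surcharge on
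the VCG payment, the exclusion of negligible bidders, and an occasional gift.
\citet{EMR} give a refinement of that construction. We use a single test for
exclusion and a gift that is independent of the bids, and one lemma then proves
approximate truthfulness. The rescaling that gives individual rationality ex post
is that of \citet{LS}.

\subsection{Paper Structure}

Section~\ref{sec:pre} fixes notation, and Section~\ref{sec:midr} contains the
whole proof of Theorem~\ref{thm:midr}. Sections~\ref{sec:pay}
and~\ref{sec:truth} prove Theorem~\ref{thm:tie} for bidders who hold bins.
Section~\ref{sec:items} treats bidders who hold items, and
Section~\ref{sec:concl} concludes.

\section{Preliminaries}\label{sec:pre}

Let $I=\{1,\dots,n\}$ be the set of bins and $J$ the set of $m$ items. The values
$v_{ij}$, weights $w_{ij}$ and capacities $C_i$ are non-negative rationals, and we
may assume that $\epsilon$ is rational. The family
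$\F_i=\{S\subseteq J:\sum_{j\in S}w_{ij}\le C_i\}$ is closed under taking
subsets. A feasible allocation consists of disjoint sets $S_i\in\F_i$. Its welfare
is $\sum_i g_i(S_i)$, where $g_i(S)=\sum_{j\in S}v_{ij}$. If $w_{ij}>C_i$, then
$v_{ij}$ plays no role, and we replace it by $0$ in true and reported valuations
alike. For matrices we write $v\cdot y=\sum_{i,j}v_{ij}y_{ij}$.

\begin{definition}[$(1-\epsilon)$-MIDR]
An allocation rule is $(1-\epsilon)$-MIDR if there is a set of distributions over
feasible allocations, independent of the values, with the following property.
On every input, the rule samples from a member of this set whose expected reported
welfare is at least $1-\epsilon$ times that of every other member.
\end{definition}

\begin{definition}[$(1-\epsilon)$-truthful-in-expectation]
The utility of a bidder is her true value for the allocation minus her payment.
A mechanism is $(1-\epsilon)$-truthful-in-expectation if, whatever the others
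report, the expected utility of the true report is at least $1-\epsilon$ times
that of any other report. It is individually rational ex post if the utility of a
truthful bidder is non-negative for every outcome of the coin flips.
\end{definition}

We use the knapsack FPTAS of \citet{IK} in the following form. Given a bin $i$,
rational profits $(c_j)_{j\in J}$ and $\delta\in(0,1)$, it deterministically
finds, in time polynomial in the input size and $1/\delta$, a set $S\in\F_i$ with
\[
  \sum_{j\in S}c_j\ \ge\ (1-\delta)\max_{S'\in\F_i}\sum_{j\in S'}c_j .
\]
Items with $c_j\le0$ are discarded beforehand. This does not change the maximum,
and it ensures that $S$ contains only items of positive profit.

All probabilities below are rationals of polynomial length. We count a draw with
such probabilities as a polynomial-time step; from fair coins it can be made
exactly in expected polynomial time.

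\section{An Approximately MIDR Allocation Rule for GAP}\label{sec:midr}

For a vector $x=(x_{i,S})_{i\in I,\,S\in\F_i}$, define the matrix $y=\phi(x)$ by
$y_{ij}=\sum_{S\ni j}x_{i,S}$. The feasible set and the value of the
configuration LP are
\[
  \R=\Big\{x\ge0\ \Big|\ \forall i:\sum_{S\in\F_i}x_{i,S}\le1;\ \
  \forall j:\sum_{i\in I}\phi(x)_{ij}\le1\Big\},
  \qquad
  \LP(v)=\max_{x\in\R}\,v\cdot\phi(x).
\]
Every feasible allocation is a point of $\R$, so
$\LP(v)\ge\OPT\ge\max_{i,j}v_{ij}$. Algorithm~\ref{alg:midr} is the allocation
rule. We describe its second step first.

\medskip
\begin{algorithm}[H]
\caption{Allocation rule.}\label{alg:midr}
\KwData{Values $v$ and accuracy $\epsilon$.}
\KwResult{A feasible allocation.}
1. Find $x\in\R$ with $v\cdot\phi(x)\ge(1-\epsilon)\LP(v)$ by
Algorithm~\ref{alg:price}.

2. Round $x$ by Algorithm~\ref{alg:round}.
\end{algorithm}

\subsection{Cyclic Rounding}

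In this subsection, bin indices are read modulo $n$.

\medskip
\begin{algorithm}[H]
\caption{Cyclic rounding. All draws are independent.}\label{alg:round}
\KwData{$x\in\R$, with $y=\phi(x)$.}
\KwResult{A feasible allocation.}
1. Each bin $i$ \emph{requests} the items of one set $S\in\F_i$, drawn with
probability $x_{i,S}$. With the remaining probability it requests nothing.

2. For each item $j$ with $\rho_j:=1-\prod_{i}(1-y_{ij})>0$, draw at most one
\emph{start}, choosing bin $k$ with probability $\alpha y_{kj}/\rho_j$.

3. If item $j$ has start $k$, give it to the first of the bins
$k+1,k+2,\dots,k+n$ that requests it. An item with no start or no request stays
unassigned.
\end{algorithm}

\begin{lemma}\label{lem:round}
Algorithm~\ref{alg:round} is well defined and returns a feasible allocation, in
which bin $i$ receives item $j$ with probability exactly $\alpha y_{ij}$.
\end{lemma}

\begin{proof}
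Fix $j$ and let $s=\sum_k y_{kj}\le1$. By the AM--GM inequality and the concavity
of $1-(1-s/n)^n$ on $[0,1]$,
\[
  \rho_j\ \ge\ 1-(1-s/n)^n\ \ge\ \alpha s .
\]
Hence the probabilities in Step 2 sum to at most $1$. The allocation is feasible,
since no item is given twice and each bin receives a subset of its request.

If $\rho_j=0$, then $y_{ij}=0$ and the claim holds. Otherwise, bin $i$ receives
$j$ precisely when it requests $j$ and, for some $\ell\in\{1,\dots,n\}$, the start
is $i-\ell$ and none of the $\ell-1$ bins in between requests $j$. This has
probability
\[
  \frac{\alpha y_{ij}}{\rho_j}\,
  \sum_{\ell=1}^{n}y_{i-\ell,j}\prod_{r=1}^{\ell-1}(1-y_{i-r,j}).
\]
With $P_\ell=\prod_{r=1}^{\ell}(1-y_{i-r,j})$, the $\ell$-th term of the sum is
$P_{\ell-1}-P_\ell$. The sum is therefore $1-P_n=\rho_j$.
\end{proof}

\subsection{The Range and the Approximation Ratio}\label{sec:ratio}

Let the range consist of the output distributions of Algorithm~\ref{alg:round}
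for all $x\in\R$. Neither $\R$ nor the rounding involves the values. By
Lemma~\ref{lem:round}, the distribution belonging to $x$ has expected welfare
$\alpha\,v\cdot\phi(x)$, so the best expected welfare in the range is
$\alpha\LP(v)\ge\alpha\,\OPT$. Thus Theorem~\ref{thm:midr} follows once Step 1 of
Algorithm~\ref{alg:midr} is implemented.

\subsection{Solving the Linear Program}

\begin{algorithm}[H]
\caption{Price adjustment.}\label{alg:price}
\KwData{Values $v$ and accuracy $\epsilon$.}
\KwResult{$x\in\R$ with $v\cdot\phi(x)\ge(1-\epsilon)\LP(v)$.}
0. If $v=0$, return $x=0$. Otherwise let $\delta=1/\lceil4/\epsilon\rceil$,
$M=mn^2/\delta$ and $T=M/\delta$. Scale $v$ so that $\max_{i,j}v_{ij}=M$.
Set the price of every item $j$ to $q^1_j=0$.

1. \For{$t=1,\dots,T$}{
Each bin $i$ \emph{demands} the set $S^t_i$ found by the knapsack FPTAS for the
profits $v_{ij}-q^t_j$ and accuracy $\delta$.

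For each item $j$, let $d^t_j$ be the number of bins that demand it, and set
$q^{t+1}_j=\max\{0,\ q^t_j+d^t_j-1\}$.
}
2. Return $x$, where $x_{i,S}=|\{t:S^t_i=S\}|\,/\,(T+2M)$.
\end{algorithm}

\begin{lemma}\label{lem:price}
Algorithm~\ref{alg:price} returns $x\in\R$ with
$v\cdot\phi(x)\ge(1-\epsilon)\LP(v)$.
\end{lemma}

\begin{proof}
The claim is trivial for $v=0$ and is invariant under scaling. We may thus assume
that $\max_{i,j}v_{ij}=M$, and hence $\LP(v)\ge M$.

\emph{Feasibility.} An item with price at least $M$ is not demanded, so its price
does not rise. Any other price rises by at most $n\le M$ in a round. Hence no
price ever exceeds $2M$. Summing $d^t_j\le1+q^{t+1}_j-q^t_j$ over $t$ gives
$\sum_t d^t_j\le T+2M$, which is the constraint of item $j$. The constraint of
bin $i$ holds because $\sum_S x_{i,S}=T/(T+2M)$.

\emph{Value.} Let $x^*\in\R$ be optimal and $y^*=\phi(x^*)$. In round $t$, the best
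profit available to bin $i$ is at least the expected profit of a set drawn
according to $x^*$, which is $\sum_j(v_{ij}-q^t_j)y^*_{ij}$. Summing over the bins
and using $\sum_i y^*_{ij}\le1$, we get
\[
  \sum_i g_i(S^t_i)-\sum_j q^t_jd^t_j
  \ \ge\ (1-\delta)\sum_{i,j}(v_{ij}-q^t_j)\,y^*_{ij}
  \ \ge\ (1-\delta)\LP(v)-\sum_j q^t_j .
\]
Squaring the price update gives
$(q^{t+1}_j)^2\le(q^t_j)^2+2q^t_j(d^t_j-1)+n^2$.
Since $mn^2=\delta M\le\delta\LP(v)$, it follows that
\begin{align*}
  \sum_i g_i(S^t_i)
  &\ \ge\ (1-\delta)\LP(v)+\sum_j q^t_j(d^t_j-1)\\
  &\ \ge\ (1-2\delta)\LP(v)+\frac12\sum_j\big((q^{t+1}_j)^2-(q^t_j)^2\big).
\end{align*}
When we sum over $t$, the last term telescopes to a non-negative number, because
$q^1=0$. Dividing by $T+2M=(1+2\delta)T$ yields
\[
  v\cdot\phi(x)\ \ge\ \frac{1-2\delta}{1+2\delta}\,\LP(v)
  \ \ge\ (1-4\delta)\LP(v)\ \ge\ (1-\epsilon)\LP(v). \qedhere
\]
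\end{proof}

There are $T=O(mn^2/\epsilon^2)$ rounds, the prices are integers between $0$ and
$2M$, and $x$ has at most $nT$ positive entries. Algorithm~\ref{alg:midr}
therefore runs in polynomial time, and Theorem~\ref{thm:midr} is proved.

\section{The Payment Rule}\label{sec:pay}

Suppose that bidder $i$ holds bin $i$. Write $v_i$ for the matrix obtained from
$v$ by zeroing all rows but the $i$-th, let $V_i$ be the sum of its entries, and
put $v_{-i}=v-v_i$.

We run the allocation rule with accuracy $\beta^3$, where
$\beta=\epsilon^2/(8mn)$. Let $a(v)=\alpha\phi(x)$ be its matrix of assignment
probabilities on input $v$. This matrix is computed deterministically and
exactly. Put $W(v)=\alpha\LP(v)$. For all $v$ and $v'$,
\begin{equation}\label{eq:basic}
  v\cdot a(v')\le W(v),\qquad
  v\cdot a(v)\ge(1-\beta^3)W(v),\qquad
  W(v_{-i})\le W(v)\le W(v_{-i})+V_i .
\end{equation}
The first two statements follow from Lemma~\ref{lem:price}. The third holds
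because $0\le v_i\cdot\phi(x)\le V_i$ for all $x\in\R$.

In place of the Clarke pivot we use the slightly larger quantity
$h_i=(1+2\beta^2)\,v_{-i}\cdot a(v_{-i})$, which does not depend on the report of
bidder $i$. By \eqref{eq:basic} and $\beta\le1/8$,
\begin{equation}\label{eq:pivot}
  (1+\beta^2)\,W(v_{-i})\ \le\ h_i\ \le\ (1+2\beta^2)\,W(v_{-i}).
\end{equation}

\begin{algorithm}[H]
\caption{The mechanism.}\label{alg:mech}
\KwData{Reported values $v$ and accuracy $\epsilon$.}
\KwResult{A feasible allocation and payments.}
1. Call bidder $i$ \emph{active} if $v\cdot a(v)-h_i\ge-\beta V_i$.

2. \emph{Gift.} With probability $\epsilon/2$, pick $(i,j)\in I\times J$
uniformly, assign $j$ to $i$ free of charge if it fits, and stop.

3. \emph{Auction.} Otherwise, draw an allocation by Algorithm~\ref{alg:midr} with
accuracy $\beta^3$. Each active bidder $i$ keeps her share and pays
$h_i-v_{-i}\cdot a(v)$. The other bidders receive nothing and pay nothing.
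\end{algorithm}

\begin{lemma}\label{lem:welfare}
The payments of Algorithm~\ref{alg:mech} are non-negative. Under truthful reports,
its expected welfare is at least $(1-\epsilon)W(v)\ge(1-\epsilon)\alpha\,\OPT$.
\end{lemma}

\begin{proof}
The first claim follows from $v_{-i}\cdot a(v)\le W(v_{-i})\le h_i$. If bidder $i$
is inactive, then \eqref{eq:basic} and \eqref{eq:pivot} give
\[
  \beta V_i\ <\ h_i-v\cdot a(v)\ \le\ (2\beta^2+\beta^3)W(v),
\]
so withdrawing her share costs at most $V_i\le3\beta W(v)$. There are at most $mn$
bidders. The auction thus has expected welfare at least
$(1-\beta^3-3mn\beta)W(v)\ge(1-\epsilon/2)W(v)$, and it is held with probability
$1-\epsilon/2$.
\end{proof}

\section{Approximate Truthfulness}\label{sec:truth}

The optimization error $\beta^3W(v)$ may be large compared with the utility of a
small bidder. The surcharge in $h_i$ ensures that such a bidder cannot profit from
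the auction with any report. For every other bidder, the error is small compared
with the expected gift.

\begin{lemma}\label{lem:truth}
Algorithm~\ref{alg:mech} is $(1-\epsilon)$-truthful-in-expectation, and the
expected utility of a truthful bidder is non-negative.
\end{lemma}

\begin{proof}
Let $v_i$ be the true valuation of bidder $i$, with entry sum $V_i$. Let $v_{-i}$
be the reports of the others, and put
\[
  v=v_i+v_{-i},\qquad u=v\cdot a(v)-h_i,\qquad G=\max\{0,\ W(v)-h_i\}.
\]
If she reports $v'_i$, her expected utility in the auction is either $0$ or
$v\cdot a(v'_i+v_{-i})-h_i$. By \eqref{eq:basic} it is at most $G$. If she reports
the truth, it is $u$ when $u\ge-\beta V_i$ and $0$ otherwise, hence at least
$\max\{0,u\}-\beta V_i$.

We claim that $\max\{0,u\}\ge G-2\beta V_i$. This is clear if $G=0$. If $G>0$, then
\[
  (1+\beta^2)W(v_{-i})\ \le\ h_i\ <\ W(v)\ \le\ W(v_{-i})+V_i ,
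\]
so $\beta^2W(v_{-i})<V_i$. Therefore
$G-u\le\beta^3W(v)\le\beta^3\big(W(v_{-i})+V_i\big)\le2\beta V_i$, as claimed.

The gift contributes $\epsilon V_i/(2mn)$ to her expected utility, whatever she
reports. Thus no report earns more than
\[
  U=\Big(1-\frac\epsilon2\Big)G+\frac{\epsilon V_i}{2mn},
\]
while the truth earns at least $U-3\beta V_i$. Since
$3\beta V_i\le\epsilon^2V_i/(2mn)\le\epsilon U$, this is at least
$(1-\epsilon)U\ge0$.
\end{proof}

It remains to obtain individual rationality ex post. For a reported profile, let
$\bar p_i$ be the expected payment of bidder $i$, and let $\bar g_i$ be the expected
reported value of her share. Both are computed exactly from $a(v)$ and $h_i$.
Applying Lemmas~\ref{lem:welfare} and~\ref{lem:truth} as if the reports were true
gives $0\le\bar p_i\le\bar g_i$. Now, in both the gift and the auction, replace
her payment by the fraction $\bar p_i/\bar g_i$ of the reported value of the share
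she actually receives, or by $0$ if $\bar g_i=0$. Her expected payment is still
$\bar p_i$ at every reported profile, so both lemmas remain valid, and a truthful
bidder never pays more than her value. This proves Theorem~\ref{thm:tie} when the
bidders hold the bins.

\section{When Bidders Hold the Items}\label{sec:items}

Suppose that bidder $j$ holds item $j$ and obtains $v_{ij}$ when it is placed in
bin $i$. The allocation rule is unchanged. Sections~\ref{sec:pay}
and~\ref{sec:truth} use only two facts about the bidders: they partition the
entries of $v$ into at most $mn$ groups, and withdrawing the share of a bidder
preserves feasibility. Both facts hold here as well. With columns in place of
rows, the same proofs give the remaining case of Theorem~\ref{thm:tie}.

\section{Conclusion}\label{sec:concl}

We derived the theorems of \citet{FB} from a cyclic rounding and a price
adjustment for the configuration LP. The proof also removes the loss of $\epsilon$
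from the ratio $1-1/e$. Indeed,
$(1-1/n)^n\le e^{-1-1/(2n)}\le e^{-1}\cdot\frac{2n}{2n+1}$ gives
$\alpha\ge1-1/e+1/(9n)$, so that $(1-\epsilon)\alpha\ge1-1/e$ whenever
$\epsilon\le1/(9n)$.

As in the original work, the polynomial-time mechanism is truthful up to a factor
$1-\epsilon$. Rounding an exact optimum of the LP would give an exactly MIDR rule,
but finding one is NP-hard already for a single bin.

\end{document}
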